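\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks,bookmarksnumbered=true]{hyperref}
\biboptions{numbers,sort&compress}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Excluding a line from real-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simple real-representable matroid of rank $r$ with no
$U_{2,\ell+2}$-minor has $O(r^2+\ell r)$ elements, and that it has
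$O((\ell+t\sqrt{\log t})r)$ elements if it also has no $M(K_t)$-minor.
The implied constants are absolute, and both bounds are best possible
up to these constants. It follows that a real matrix of rank $r$ and
circuit imbalance $\kappa$ has $O(r^2+\kappa r)$ pairwise nonparallel
columns, which is also optimal. The key estimate is that a
real-representable matroid of density $D$ has a minor of density
$\Omega(D)$ that is either a line or graphic.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

How many elements can a simple matroid of rank $r$ have if it has no
$U_{2,\ell+2}$-minor? For $\ell\geq2$, Kung \cite{Kun93} proved the
bound $(\ell^r-1)/(\ell-1)$, and Geelen and Nelson \cite{GN10} found
the exact answer in large rank. In characteristic zero the growth is
only quadratic. Geelen, Nelson, and Walsh \cite{GNW24} showed that the
maximum for complex-representable matroids is $(\ell-1)\binom r2+r$
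when $r$ is large, and Kroeker and Lund \cite{KL26} recently proved
this in every rank.

The real case is less well understood, because the extremal complex
examples use roots of unity. Geelen, Nelson, and Walsh
\cite[Theorem~1.6]{GNW24} proved a bound $r^2+c(\ell)r$, but their
function $c(\ell)$ is at least doubly exponential; see \cite{DEPRS25}.
The best bound polynomial in both parameters has been the bound
$O(\ell r^2)$ inherited from the complex case. We determine the order
of magnitude for all $\ell$ and $r$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all integers
$\ell,r\geq1$, every simple real-representable matroid $M$ of rank $r$
with no $U_{2,\ell+2}$-minor satisfies
\[
  |E(M)|\leq C(r^2+\ell r).
\]
\end{thm}

If $M(K_t)$ is excluded as well, the growth is linear in $r$, by a
theorem of Geelen and Whittle \cite{GW03}. Nelson, Norin, and Rivera
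Omana \cite{NNR23} obtained a coefficient that is singly exponential
in $\ell$ and $t$. For real-representable matroids they conjectured an
asymptotic formula of order $t\sqrt{\log t}$
\cite[Conjecture~1.7]{NNR23}. For $t=4$, Kung \cite{Kun88} gave a
coefficient exponential in $\ell$. The sharp bound $\ell(r-1)+1$ holds
for two real-representable classes with no $M(K_4)$-minor: Boretsky
and Walsh \cite{BW26} proved it for positroids, and Chen and Li
\cite{CL26} for gammoids. We show that linear dependence on $\ell$
holds for all real-representable matroids and all $t$, and that the
contributions of $\ell$ and $t$ add.

\begin{thm}\label{thm:clique}
There is an absolute constant $C$ such that, for all integers
$\ell,r\geq1$ and $t\geq3$, every simple real-representable matroid
$M$ of rank $r$ with no $U_{2,\ell+2}$-minor and no $M(K_t)$-minor
satisfies
\[
  |E(M)|\leq C\bigl(\ell+t\sqrt{\log t}\bigr)r.
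\]
\end{thm}

The \emph{circuit imbalance} of a real matrix $A$ is the largest ratio
$|x_i/x_j|$ of two nonzero entries of a vector $x\in\ker A$ with
minimal nonempty support, or $1$ if the kernel is trivial. It is a
standard condition measure in linear programming. For matrices of rank
$r$ and circuit imbalance $\kappa$, Dadush, Eisenbrand, Pinchasi,
Rothvoss, and Singer \cite{DEPRS25} bounded the number of pairwise
nonparallel columns by $O(\kappa r^4)$. Kroeker and Lund \cite{KL26}
improved this to $O(\kappa r^2)$ and recorded the lower bound
$\Omega(r^2+\kappa r)$. Theorem~\ref{thm:main} closes the gap.

\begin{cor}\label{cor:imbalance}
A real matrix of rank $r$ and circuit imbalance at most $\kappa$ whose
columns are nonzero and pairwise nonparallel has $O(r^2+\kappa r)$
columns.
\end{cor}

Both theorems are sharp up to the value of $C$, which we do not
determine. Let $\ell,r\geq2$. Parallel connections of copies of
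$U_{2,\ell+1}$ are real-representable, have $\ell(r-1)+1$ elements,
and have neither $U_{2,\ell+2}$ nor $M(K_4)$ as a minor \cite{BW26}.
The term $r^2$ is needed for $M(K_{r+1})$. The term
$t\sqrt{\log t}$ is needed, when $r$ is large in terms of $t$, for the
densest graphs with no $K_t$-minor \cite{Kos84,Tho84}. Real
representability is essential too. Complex Dowling geometries violate
Theorem~\ref{thm:main}. The Hermitian unital of order $q$ violates
Theorem~\ref{thm:clique} already for $t=4$: it has rank three, $q^3+1$
elements, no $U_{2,q^2+1}$-minor, and no $M(K_4)$-minor \cite{ONa72}.

All three results follow from one inequality. The \emph{density} of a
simple matroid $N$ of positive rank is $|E(N)|/r(N)$. For a matroid
$M$ of positive rank, let $D(M)$ be the largest density of a simple
minor, let $\gamma(M)$ be the largest density of a simple graphic
minor, and let $\lambda(M)$ be the largest size of a simple minor of
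rank at most two. Clearly $D(M)\geq\max\{\lambda(M)/2,\gamma(M)\}$.

\begin{prop}\label{prop:density}
There is an absolute constant $C$ such that every real-representable
matroid $M$ of positive rank satisfies
\begin{equation}\label{eq:density}
  D(M)\leq C\bigl(\lambda(M)+\gamma(M)\bigr).
\end{equation}
\end{prop}

We use the normalization of Barthe \cite{Bar98} and Forster
\cite{For02}, under which collinear points are forced to be
correlated. Dvir, Saraf, and Wigderson \cite{DSW17} used this idea to
find clusters in real configurations, and it underlies the work of
Kroeker and Lund \cite{KL26}. Correlation estimates of this kind hold
equally over $\mathbb C$, where \eqref{eq:density} is false. We
combine them with two arguments that use the order of $\mathbb R$, in
Lemmas~\ref{lem:one-step} and~\ref{lem:links}.

Section~\ref{sec:preliminaries} fixes notation and collects the known
tools. Section~\ref{sec:projections} shows that a real affine set with
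many more points than its rank can be projected, along its own
differences, so as to produce a long line. Section~\ref{sec:spread}
treats configurations that are spread evenly over their span.
Section~\ref{sec:density} reduces Proposition~\ref{prop:density} to
these two situations, and Section~\ref{sec:main-proof} deduces the
theorems and the corollary.

\section{Definitions and notation}\label{sec:preliminaries}

Matroid terminology follows Oxley \cite{Oxl11}. We write $X\lesssim Y$
for $X=O(Y)$, with an absolute constant unless stated otherwise. We
often use the fact that a graph with $e>0$ edges and at most $n$
vertices has a subgraph of minimum degree at least $e/n$.

\subsection{Matroids and affine sets}\label{subsec:matroids}

We regard a real-representable matroid $M$ as a finite family of
vectors in a finite-dimensional real vector space $V$, and we rescale
its elements freely. A \emph{point} of $M$ is a one-dimensional
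subspace spanned by an element, and $\eps(M)$ is the number of points.
For a set $A$ of vectors, put $r(A)=\dim\spn A$. For a subspace $U$,
let $M/U$ be the family of images of the elements in $V/U$. If $U$ is
spanned by elements of $M$, then $M/U$ is, apart from loops, a minor
of $M$. We always represent minors in this way, and we identify a
subspace that meets $U$ trivially with its image.

If $M$ is simple, $\cL(M)$ denotes the set of its \emph{long lines},
that is, its rank-two flats with at least three elements. For
$e\in E(M)$ we have the standard identity (see \cite[Lemma~4.1]{CL26})
\begin{equation}\label{eq:loss}
  |E(M)|-\eps(M/e)=1+\sum_{\substack{L\in\cL(M)\\ e\in L}}(|L|-2).
\end{equation}

An \emph{affine set} is a nonempty finite set of vectors on which some
linear functional takes the value $1$. Its members are pairwise
nonparallel. Its \emph{differences} are the vectors $a-b$ for distinct
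members $a$ and $b$. We say that $a$ and $b$ are \emph{joined} in $M$
if $a-b$ spans a point of $M$. If a linearly independent affine set
$I$ has $e$ joined pairs, then their differences represent the cycle
matroid of a simple graph on $I$. Hence
\begin{equation}\label{eq:graphic}
  \gamma(M)\geq e/|I|.
\end{equation}

\subsection{Spread sets and balanced maps}\label{subsec:spread}

A family of nonzero vectors is \emph{$g$-spread} if every subspace $U$
contains at most $g\dim U$ of its members. A set is \emph{$g$-spread
modulo} a subspace $W$ if it is disjoint from $W$ and its images in
$V/W$, counted with multiplicity, are $g$-spread. It is then
$g$-spread modulo every subspace of $W$, and in particular $g$-spread.

The remaining lemmas of this section are known; see
\cite[Sections~1, 2, and~5]{KL26}, where the second-moment estimate is
credited to de Borbon and Panov. We include the short proofs.

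\begin{lem}\label{lem:core}
For every finite set $S$ of nonzero vectors and every $g>0$, there is
a subspace $W$, spanned by members of $S$, such that
$\dim W\leq|S|/g$ and $S\setminus W$ is $g$-spread modulo $W$.
\end{lem}

\begin{proof}
Choose a subspace $W$ maximizing $|S\cap W|-g\dim W$. It is spanned by
members of $S$. Comparing it with $\{0\}$ gives the first property,
and comparing it with the subspaces that contain it gives the second.
\end{proof}

We call such a subspace $W$ a \emph{$g$-core} of $S$.

Let $\pi$ be a linear map from $V$ to a Euclidean space that vanishes
on no member of $S$, and put $\hat a=\pi a/|\pi a|$ for $a\in S$. We
call $\pi$ \emph{$g$-balanced} for $S$ if
\[
  \sum_{a\in S}\langle x,\hat a\rangle^2\leq g|x|^2
  \qquad\text{for every }x.
\]
If $S$ is nonempty, this forces $g\geq1$.

\begin{lem}[\cite{Bar98,For02}]\label{lem:balanced}
If $S$ is $g$-spread modulo $W$ and $g'>g$, then some linear map with
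kernel $W$ is $g'$-balanced for $S$.
\end{lem}

\begin{proof}
Write $v_a$ for the image of $a$ in $V/W$. We may assume that these
vectors span $V/W=\mathbb R^k$. By Edmonds' description of the
independence polytope \cite{Edm70}, some convex combination $w$ of
incidence vectors of bases has $w_a\geq1/g$ for every $a$. For
$s\in\mathbb R^S$, put $Q=\sum_ae^{s_a}v_av_a^{\mathsf T}$ and
$\Phi(s)=\log\det Q-\langle w,s\rangle$. The Cauchy--Binet formula
shows that $\Phi$ is bounded below, so its gradient takes arbitrarily
small values. The vectors $u_a=e^{s_a/2}Q^{-1/2}v_a$ satisfy
$\sum_au_au_a^{\mathsf T}=I$ and
$\partial\Phi/\partial s_a=|u_a|^2-w_a$. Choose $s$ with
$|u_a|^2\geq1/g'$ for every $a$, and let $\pi$ be the quotient map
followed by $Q^{-1/2}$.
\end{proof}

Let $\pi$ be $g$-balanced for $S$. If $P$ is the orthogonal projection
onto a subspace of dimension $k$, then $\sum_a|P\hat a|^2\leq gk$.
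Hence, for $\tau>0$,
\begin{equation}\label{eq:few}
  \bigl|\{a\in S:|P\hat a|^2\geq\tau\}\bigr|\leq gk/\tau.
\end{equation}
Put $\omega(a,b)=\langle\hat a,\hat b\rangle^2$ and
$d(a,b)=\sqrt{1-\omega(a,b)}$. Thus $d(a,b)$ is the sine of the angle
between $\hat a$ and $\hat b$, and $d$ satisfies the triangle
inequality. By \eqref{eq:few}, the ball
$\Ball(p,s)=\{a\in S:d(a,p)\leq s\}$ has at most $2g$ members whenever
$s\leq1/2$.

\begin{lem}\label{lem:lines}
Let $S$ be a set of pairwise nonparallel vectors, and let $\pi$ be
$g$-balanced for $S$. For every $L\in\cL(S)$, the sum of $\omega(a,b)$
over ordered pairs of distinct members of $L$ is at least
$|L|(|L|-2)/2$. Consequently,
\[
  \sum_{L\in\cL(S)}|L|(|L|-2)\leq2|S|(g-1).
\]
\end{lem}

\begin{proof}
The matrix $T=\sum_{a\in L}\hat a\hat a^{\mathsf T}$ has trace $|L|$
and rank at most two. Thus
$\sum_{a,b\in L}\omega(a,b)=\tr T^2\geq|L|^2/2$, which gives the first
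assertion. The second follows because two members lie on only one line
and $\sum_{b\neq a}\omega(a,b)\leq g-1$ for each $a$.
\end{proof}

\begin{lem}[\cite{KL26}]\label{lem:low-rank}
Every real-representable matroid $M$ of positive rank satisfies
$\eps(M)\leq\lambda(M)r(M)^2$.
\end{lem}

\begin{proof}
Assume that $r(M)\geq2$. Choose a simple minor $N$, with $n$ elements
and rank $k\geq2$, that maximizes $n/(k(k-1))$, and subject to this
minimizes $k$. It suffices to show that $k=2$. By maximality, $N$ is
$(n/k)$-spread. Apply Lemmas~\ref{lem:balanced} and~\ref{lem:lines}
with $g'$ tending to $n/k$. By \eqref{eq:loss}, some element $e$ has
$\eps(N/e)\geq n(k-2)/k$. If $k\geq3$, this contradicts the choice of
$N$.
\end{proof}

\section{Projections of affine sets}\label{sec:projections}

In this section we show that an affine set can be projected along its
differences without losing too many members. We first prove that, when
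many secants of a spread set pass through common points, concurrent
secants are usually close to each other. We then use convexity to find
a direction with few parallel secants.

Let $S$ be a finite set of pairwise nonparallel nonzero vectors. A
\emph{secant graph} on $S$ is a simple graph on $S$ in which each edge
$ab$ is assigned a \emph{centre}: a one-dimensional subspace of
$\spn(a,b)$ containing neither $a$ nor $b$. It is a secant graph
\emph{in} $M$ if its vertices are elements of $M$ and its centres are
points of $M$.

Fix a $g$-balanced map $\pi$ for $S$. A pair $ab$ of distinct members
is \emph{good} if $|\langle\hat a,\hat b\rangle|\leq1/10$ and
$\spn(a,b)$ contains no third member of $S$. Otherwise it is
\emph{bad}. If $ab$ is good and $P$ is the orthogonal projection onto
$\spn(\hat a,\hat b)$, then
\begin{equation}\label{eq:one-end}
  \langle x,\hat a\rangle^2+\langle x,\hat b\rangle^2
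  \geq\tfrac9{10}|Px|^2\qquad\text{for every }x.
\end{equation}

Distinct good edges $ab$ and $a'b'$ with the same centre are
\emph{twins}. Twins are vertex-disjoint, since otherwise both would
lie on one line. Hence any three entries of $(a,b,a',b')$ determine
the fourth. Write a generator of the centre as
$\alpha a+\beta b=\alpha'a'+\beta'b'$. All four coefficients are
nonzero. Put
\begin{equation}\label{eq:w}
  w=\alpha a-\alpha'a'=\beta'b'-\beta b.
\end{equation}
The quadruple $(a,b,a',b')$ is \emph{$\theta$-tight} if
\[
  |\pi w|\leq\theta\min\{|\pi(\alpha a)|,|\pi(\beta b)|\}.
\]
In that case $d(a,a')\leq\theta$ and $d(b,b')\leq\theta$, and
$(b,a,b',a')$ is also $\theta$-tight.

\begin{lem}\label{lem:twins}
Let $\pi$ be $g$-balanced for the vertex set $S$ of a secant graph,
let $n=|S|$, and let $0<\theta\leq1/2$.
\begin{enumerate}
\item[(i)] There are $O(ng)$ bad pairs.
\item[(ii)] At most $3g$ good edges have any given centre.
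\item[(iii)] All but $O(ng^2/\theta^2)$ ordered pairs of twins can be
labelled so as to form a $\theta$-tight quadruple.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:few} and Lemma~\ref{lem:lines}.

Let $\hat c$ be a unit vector in the image of the centre of a good
edge. By \eqref{eq:one-end}, some end $a$ of the edge has
$\langle\hat c,\hat a\rangle^2\geq1/3$. At most $3g$ vertices have
this property, and twins are disjoint. This proves (ii).

For (iii), let $a'$ be an end of the second edge with
$\langle\hat c,\hat a'\rangle^2\geq1/3$. By \eqref{eq:one-end}, the
first edge has an end $a$ with $\omega(a,a')\geq1/10$. There are at
most $10ng$ such pairs $(a,a')$. Fix one, and let $P$ be the
orthogonal projection onto $\spn(\hat a,\hat a')$. Put
$y=\pi(\beta b)$ and $y'=\pi(\beta'b')$. By \eqref{eq:w}, the vector
$\pi w=y'-y$ is fixed by $P$. If $|P\hat b|$ and $|P\hat b'|$ are both
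at most $\theta/4$, then
\[
  |\pi w|\leq\tfrac\theta4(|y|+|y'|)\leq\tfrac\theta4(2|y|+|\pi w|),
\]
and so $|\pi w|\leq\theta|y|$. By \eqref{eq:few}, only $O(g/\theta^2)$
vertices $x$ have $|P\hat x|>\theta/4$, and either of $b$ and $b'$
determines the quadruple. Thus $|\pi w|\leq\theta|\pi(\beta b)|$ with
$O(ng^2/\theta^2)$ exceptions in total.

The remaining quadruples have $\omega(b,b')\geq3/4$. The same
argument, with $(b,b')$ in place of $(a,a')$, gives
$|\pi w|\leq\theta|\pi(\alpha a)|$ with $O(ng^2/\theta^2)$ further
exceptions.
\end{proof}

\begin{lem}\label{lem:one-step}
Let $A$ be an affine set, and let $B\subseteq A$. Suppose that $\pi$
is $g$-balanced for $B$ and vanishes on $A\setminus B$, and that
$\sigma=|B|/g$ exceeds a sufficiently large absolute constant. Then
$A$ has a difference $u$ such that the number of distinct images of
$A$ in $V/\spn(u)$ is at least
\[
  |A|-O(\sigma^{-1/5}g+1).
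\]
\end{lem}

\begin{proof}
Put $m=|B|$ and $\theta=\sigma^{-1/5}$. Regard the complete graph on
$B$ as a secant graph in which $ab$ has centre $\spn(a-b)$. It
suffices to find a good pair $ab$ such that $O(\theta g+1)$ pairs of
members of $A$ have difference parallel to $a-b$. Call such a pair,
other than $ab$, a \emph{stray} of $ab$ unless it can be labelled
$a'b'$ so that $(a,b,a',b')$ is $\theta$-tight.

\smallskip
\emph{Counting strays.} We claim that the total number of strays,
summed over all good pairs $ab$, is $O(mg^2/\theta^2)$. For strays
contained in $B$, this follows from Lemma~\ref{lem:twins}: a bad pair
is a stray of at most $3g$ good pairs, and the other strays are
counted in (iii).

Now let $a'b'$ be a stray of $ab$ with $b'\notin B$. Then $\pi a'$ is
a nonzero multiple of $\pi(a-b)\neq0$, so $a'\in B$. Moreover, $b'$ is
determined by $a'$ and $ab$, since $\pi$ is injective on a line with
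direction $a-b$. The vector $\hat a'$ lies in $\spn(\hat a,\hat b)$
and is parallel to neither $\hat a$ nor $\hat b$. By
\eqref{eq:one-end} and symmetry, we may assume that
$\omega(a,a')\geq1/3$. There are at most $3mg$ such pairs $(a,a')$.
Since $\hat b\in\spn(\hat a,\hat a')$, each allows at most $2g$
choices of $b$. This proves the claim.

\smallskip
\emph{Choosing two balls.} For $a,b\in B$, let $f(a,b)$ be the number
of strays of $ab$ if $ab$ is good, and put $f(a,b)=g$ otherwise,
including when $a=b$. The average of $f$ over $B^2$ is
$O(g^2/(m\theta^2))=O(\theta^3g)$. Each member of $B$ lies in at most
$2g$ balls of radius $1/10$. Markov's inequality therefore gives
$p,q\in B$ such that
\begin{equation}\label{eq:pq}
  f(p,q)=O(\theta^3g),\qquad
  \sum_{a\in\Ball(p,1/10)}\ \sum_{b\in\Ball(q,1/10)}f(a,b)
  =O(\theta^3g^3).
\end{equation}
As $\theta$ is small, $f(p,q)<g$, so $pq$ is good. By the pigeonhole
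principle, there is a multiple $R\in[0,1/10]$ of $\theta$ for which
the set
\[
  Y=\bigl(\Ball(p,R+\theta)\setminus\Ball(p,R)\bigr)
  \cup\bigl(\Ball(q,R+\theta)\setminus\Ball(q,R)\bigr)
\]
has $O(\theta g)$ members.

For $a\in\Ball(p,R)$ we have $|\langle\hat a,\hat p\rangle|>0.99$ and
$|\langle\hat a,\hat q\rangle|\leq1/5$. Split $\Ball(p,R)$ into $P^+$
and $P^-$ according to the sign of $\langle\hat a,\hat p\rangle$.
Split $\Ball(q,R)$ into $Q^+$ and $Q^-$ in the same way, using
$\hat q$. The linear functional
$\varphi(x)=\langle\pi x,\hat p-\hat q\rangle$ is positive on
$P^+\cup Q^-$ and negative on $P^-\cup Q^+$. Put
\[
  \cF=(P^+\times Q^+)\cup(P^-\times Q^-).
\]
Then $(p,q)\in\cF$, and $\varphi(a-b)$ has a constant nonzero sign on
each of the two products.

\smallskip
\emph{Choosing the direction.} Define the \emph{slope} of
$(a,b)\in\cF$ to be the vector $(a-b)/\varphi(a-b)$, and order slopes
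lexicographically with respect to a basis of $V$. Suppose that twins
$(a,b)$ and $(a',b')$ lie in the same product. They have the same
slope. Since
\[
  (a-b')+(a'-b)=(a-b)+(a'-b'),
\]
this slope is a proper convex combination of the slopes of $(a,b')$
and $(a',b)$. It equals neither, because $ab$ is good. So one of these
two pairs has greater slope. Consequently, $k$ good pairs in one
product with a common slope yield $\binom k2$ distinct members of
$\cF$ with greater slope.

Put $J=\lceil\theta^2g^2\rceil$. If $|\cF|\leq J$, let $(a,b)=(p,q)$.
Otherwise, list $\cF$ in nonincreasing order of slope, and choose
$(a,b)$ among the first $J$ pairs with $f(a,b)$ least. In both cases,
fewer than $J$ pairs have greater slope, and \eqref{eq:pq} gives
$f(a,b)=O(\theta g)$. Thus $ab$ is good and has $O(\theta g)$ strays.
By the previous paragraph, it has $O(\sqrt J)=O(\theta g+1)$ twins in
$\cF$.

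It remains to count the $\theta$-tight quadruples $(a,b,a',b')$. Write
$a-b=\mu(a'-b')$. Tightness says that
\[
  |\pi a-\mu\pi a'|\leq\theta|\pi a|,\qquad
  |\pi b-\mu\pi b'|\leq\theta|\pi b|.
\]
Hence $\mu\langle\hat a',\hat p\rangle$ has the sign of
$\langle\hat a,\hat p\rangle$, and $\mu\langle\hat b',\hat q\rangle$
has the sign of $\langle\hat b,\hat q\rangle$. Also
$d(a',p)\leq R+\theta$ and $d(b',q)\leq R+\theta$. It follows that
either $(a',b')\in\cF$, or one of $a'$ and $b'$ lies in $Y$. As twins
are disjoint, the second case occurs at most $|Y|$ times. The total is
$O(\theta g+1)$, as required.
\end{proof}

The saving $\sigma^{-1/5}$ makes the successive losses summable.

\begin{lem}\label{lem:projection}
For every affine set $A$, there is a subspace $U$, spanned by
differences of $A$, such that $|A|\lesssim\lambda(A/U)+r(A)$.
\end{lem}

\begin{proof}
Put $n=|A|$, $\rho=r(A)$, and $\psi(x)=1+x^{-1/20}$. We prove by
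induction on $\rho$ that, for some $U$,
\[
  \psi(\rho)n\leq C\bigl(\lambda(A/U)+\rho\bigr).
\]
Fix a large constant $\rho_0$. If $\rho\leq\rho_0$, then
Lemma~\ref{lem:low-rank} allows us to take $U=\{0\}$, provided that
$C\geq2\rho_0^2$.

Let $\rho>\rho_0$, and let $W$ be a $(2n/\rho)$-core of $A$. Then
$\dim W\leq\rho/2$. If $|A\setminus W|\leq n\rho^{-1/2}$, apply the
induction hypothesis to $A\cap W$. This suffices because $\psi$ is
decreasing and $\psi(\rho/2)(1-\rho^{-1/2})\geq\psi(\rho)$ for large
$\rho$.

Otherwise, apply Lemmas~\ref{lem:balanced} and~\ref{lem:one-step} with
$B=A\setminus W$ and $g=4n/\rho$, so that $\sigma\geq\rho^{1/2}/4$.
The image of $A$ modulo the resulting difference is an affine set $A'$
of rank $\rho-1$, and
\[
  |A'|\geq n-C_1(n\rho^{-11/10}+1)
\]
for an absolute constant $C_1$. Since
$\psi(\rho-1)\geq\psi(\rho)+\rho^{-21/20}/20$ and $\rho_0$ is large,
\[
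  \psi(\rho-1)|A'|\geq\psi(\rho)n-2C_1.
\]
Every difference of $A'$ is the image of a difference of $A$. The
induction hypothesis for $A'$ thus completes the proof, provided that
$C\geq2C_1$.
\end{proof}

\section{Spread secant graphs}\label{sec:spread}

In this section we handle dense secant graphs whose vertex sets are
evenly spread. We show that such a graph produces a configuration that
is a frame matroid modulo a subspace of bounded dimension. We begin by
bounding the density of these configurations.

Let $W$ be a subspace, and let $X$ be a nonempty set of vectors that
is linearly independent modulo $W$. A \emph{link} between distinct
$x,y\in X$ is a point of $M$ spanned by a vector
$\alpha x+\beta y+w$ with $\alpha\beta\neq0$ and $w\in W$. The first
step of the next proof is the minimal-minor argument of Mader
\cite{Mad68}; compare the treatment of frame matroids in \cite{NNR23}.

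\begin{lem}\label{lem:links}
Let $h=\dim W$. If $M$ has at least $k|X|$ links, then
\[
  k\lesssim(h+2)^2\lambda(M)+\gamma(M).
\]
\end{lem}

\begin{proof}
Put $m=(h+2)^2\lambda(M)$ and $\tau=2^{11}$. By
Lemma~\ref{lem:low-rank}, no minor of $M$ has more than $m$ points in
a subspace of dimension $h+2$. We may assume that $k$ is an integer
and $k\geq2m$. Among all minors of $M$ with such a configuration, for
the same $h$ and $k$, choose one with $|X|$ least. Keep exactly $k|X|$
links.

\smallskip
\emph{Finding an affine set.} Contract a link $c$ between $x$ and $y$.
Then $X\setminus\{y\}$ remains independent modulo $W$, and every link
not between $x$ and $y$ becomes a link for $X\setminus\{y\}$. By
minimality, more than $k$ links are lost, of which at most $m$ were
between $x$ and $y$. The quotient map is injective on
$W+\spn(X\setminus\{x\})$ and on $W+\spn(X\setminus\{y\})$. Every
other loss therefore comes from the identification of a link between
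$x$ and some $z$ with a link between $y$ and the same $z$. There are
more than $k/2$ such pairs, they are disjoint, and each is collinear
with $c$.

Choose $v\in X$ incident with at most $2k$ links. By minimality it is
incident with at least one. Represent the links at $v$ in the form
$v+\alpha x+w$. These vectors form an affine set $Z$, which we
partition into \emph{classes} according to $x$. If two members of $Z$
are collinear with a link not incident with $v$, then that link is
spanned by their difference. Hence each member of $Z$ is joined to
more than $k/2$ members of other classes. This gives a graph on $Z$
with at least $k^2/8$ edges.

Replace each $x\neq v$ by $-x$ independently with probability $1/2$,
and keep only the members with $\alpha>0$. Some outcome leaves a graph
with at least $k^2/32$ edges and at most $2k$ vertices. Call a class
\emph{small} if it now has fewer than $\tau$ members, and \emph{large}
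otherwise.

\smallskip
\emph{Many edges between small classes.} Suppose that at least
$k^2/64$ edges have both ends in small classes. From each small class
independently, select at most one member, each with probability
$1/\tau$. The selected set is linearly independent. Its expected size
is at most $2k/\tau$, and it spans at least $k^2/(64\tau^2)$ edges in
expectation. By \eqref{eq:graphic}, $\gamma(M)\geq k/(128\tau)$.

\smallskip
\emph{Many edges meeting large classes.} Otherwise there is a subgraph
$H$ of minimum degree at least $k/128$ in which every edge has an end
in a large class. Fix a lexicographic order on $W$, and order each
class lexicographically by $(\alpha,w)$. In each large class $P$, call
the $\lceil|P|/\tau\rceil$ greatest members of $P\cap V(H)$
\emph{high}; if there are fewer, call all of them high. There are at
most $4k/\tau=k/512$ high vertices.

Let $a_1$ be a vertex of $H$ that is not high. Given $a_i$, let $P_i$
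be its class, and let $b_i$ be the greatest member of $P_i\cap V(H)$.
If $|P_1|+\dots+|P_i|\leq k/256$, choose a neighbour $a_{i+1}$ of
$b_i$ in $H$ that is not high and lies outside
$P_1\cup\dots\cup P_i$. The degree bound permits this choice.
Otherwise stop. No two consecutive classes $P_i$ are small, so the
large ones have total size at least $(k/256-\tau)/2$. Each large $P_i$
has at least $|P_i|/\tau$ members in the interval $(a_i,b_i]$.

Let $x_i\in X$ correspond to $P_i$, and contract the points spanned by
the differences $b_i-a_{i+1}$. The quotient map is injective on
$W+\spn(v,x_1)$. By induction on $i$, it sends $x_i$ to
$\mu_ix_1+w_i$ for some $\mu_i>0$ and $w_i\in W$. It therefore acts on
$P_i$ by
\[
  (\alpha,w)\longmapsto(\alpha\mu_i,\,w+\alpha w_i),
\]
which is strictly increasing. Since $b_i$ and $a_{i+1}$ have the same
image, the members of all the intervals $(a_i,b_i]$ have distinct
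images. These images span distinct points of $W+\spn(v,x_1)$. Hence
$(k/256-\tau)/(2\tau)\leq m$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:spread}
For every $\delta>0$ there is a constant $C_\delta$ with the following
property. Let $M$ be real-representable, and let $D\geq D(M)$. Suppose
that a secant graph in $M$ has at least $\delta D^2$ edges, and that
its vertex set $S$ is $g$-spread and satisfies
\[
  |S|\leq D/\delta,\qquad r(S)\leq D/(\delta g).
\]
Then $D\leq C_\delta(\lambda(M)+\gamma(M))$.
\end{lem}

\begin{proof}
In this proof implied constants may depend on $\delta$. Put
$\rho=D/g$. If $\rho$ is bounded, then so is $r(S)$, and
Lemma~\ref{lem:low-rank} gives $D\lesssim|S|\lesssim\lambda(M)$. We
may therefore assume that $\rho$ is large in terms of $\delta$ and of
all the constants chosen below.

Take a $2g$-balanced map for $S$. There are $O(Dg)=O(D^2/\rho)$ bad
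pairs. After deleting bad edges and passing to a subgraph, we may
assume that every edge is good and every vertex has degree
$\gtrsim D$. In particular, $|S|\gtrsim D$.

For a subspace $W$ and a vertex $a\notin W$, the \emph{class} of $a$
is the set of vertices in $(W+\spn(a))\setminus W$. We first establish
the following.

\smallskip
\emph{Claim. There is a subspace $W$ of dimension $O(1)$ for which
$\gtrsim D$ vertices lie in classes of size $\gtrsim g$.}

\smallskip
If $g$ is bounded, take $W=\{0\}$. So assume that $g$ is large. All
centres lie in $\spn S$, so there are at most $Dr(S)\lesssim D^2/g$ of
them. By the Cauchy--Schwarz inequality, there are $\gtrsim D^2g$
ordered pairs of twins. Put $\theta=1/10$. Since $Dg^2=D^2g/\rho$,
Lemma~\ref{lem:twins} gives $\gtrsim D^2g$ quadruples $(a,b,a',b')$
that are $\theta$-tight. At most $2\eta g|S|^2$ of them have
$|\Ball(a,\theta)|<\eta g$ or $|\Ball(b,\theta)|<\eta g$. We fix a
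small constant $\eta>0$ so that $\gtrsim D^2g$ others remain.

For $p,q\in S$, let $\cQ(p,q)$ be the set of $\theta$-tight quadruples
with $a,a'\in\Ball(p,2\theta)$ and $b,b'\in\Ball(q,2\theta)$. Each
ball has at most $4g$ members, so $|\cQ(p,q)|=O(g^3)$. Each remaining
quadruple lies in at least $(\eta g)^2$ of these sets, so their sizes
sum to $\gtrsim D^2g^3$. We may therefore fix $q$ such that
\begin{equation}\label{eq:rich}
  |\cQ(p,q)|\gtrsim g^3\qquad\text{for $\gtrsim D$ vertices $p$.}
\end{equation}
Put $Y=\Ball(q,2\theta)$. Let $\zeta\in(0,1)$ be a small constant, and
let $W$ be a $\zeta^2g$-core of $Y$. Then $\dim W\leq4/\zeta^2$.

We show that, for every $p$, only $O(\zeta g^3)$ members of $\cQ(p,q)$
have $b\notin W$ or $b'\notin W$, with an absolute implied constant.
Put $X=\Ball(p,2\theta)$, and let $W'$ be a $\zeta g$-core of $X$, so
that $\dim W'\leq4/\zeta$. It suffices to count the ordered pairs of
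twins $(a,b),(a',b')\in X\times Y$ with $b\notin W$. There are at most
$16g^2$ choices of $(a',b')$, and each determines the centre $c$.

If $a\in W'$, then $b\in W'+c$. This subspace contains at most
$\zeta^2g(4/\zeta+1)\leq5\zeta g$ members of $Y\setminus W$, and $b$
determines $a$. If $a\notin W'$, then both $a$ and $b$ lie in
$T=(X\setminus W')\cup(Y\setminus W)$, which is $2\zeta g$-spread and
has at most $8g$ members. Apply Lemma~\ref{lem:twins} to $T$ with a
new, $4\zeta g$-balanced map. With respect to this map, $O(\zeta g)$
good edges have centre $c$, and there are $O(\zeta g^2)$ bad pairs in
all. Each of the latter has $O(g)$ twins in the original graph. The
total count is thus $O(\zeta g^3)$.

Fix $\zeta$ small enough that, for each $p$ in \eqref{eq:rich}, there
are still $\gtrsim g^3$ members of $\cQ(p,q)$ with $b,b'\in W$. For
these, \eqref{eq:w} shows that $a$ and $a'$ either both lie in $W$ or
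lie in the same class. A given pair $(a,a')$ arises for $O(g)$ choices
of $p$ and $O(g)$ choices of $b$. Hence there are $\gtrsim Dg$ such
pairs. Since $S$ is $g$-spread, $W$ and each class contain $O(g)$
vertices. Only $O(g^2)=O(Dg/\rho)$ of the pairs lie in $W$, so
$\gtrsim Dg$ pairs lie within classes. The claim follows.

\smallskip
Let $\xi>0$ be a small constant, put $s=\lfloor\xi\rho\rfloor$, and
choose $x_1,\dots,x_s\in S$ independently and uniformly at random.
Call $x_i$ \emph{fresh} if it does not lie in $W+\spn(x_j:j\neq i)$.
Since $S$ is $g$-spread, this fails with probability at most
$g(\dim W+s)/|S|=O(\xi)$.

For $i\neq j$, let $e_{ij}$ be the number of neighbours of $x_j$ in
the class of $x_i$, with $e_{ij}=0$ if $x_i\in W$. Always
$e_{ij}=O(g)$, and the claim and the degree bound give
$\mathbb E\,e_{ij}\gtrsim g$. Fix $\xi$ small enough that the same
lower bound holds when we count only the outcomes in which $x_i$ and
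$x_j$ are both fresh. Then, for some outcome, the sum of $e_{ij}$ over
fresh pairs is $\gtrsim s^2g\gtrsim sD$.

The fresh vectors are independent modulo $W$. The edges counted by
$e_{ij}$ share the vertex $x_j$, so their centres are distinct, and
each centre is a link between $x_i$ and $x_j$. Each link is counted at
most twice in the sum. Thus there are $\gtrsim sD$ links on at most
$s$ vectors, and Lemma~\ref{lem:links} completes the proof.
\end{proof}

\section{The density bound}\label{sec:density}

In this section we prove Proposition~\ref{prop:density}. We first find
a dense secant graph. If no dense part of it is evenly spread, then we
can contract some elements so as to obtain an affine set with almost
all of its differences present. A second use of the same alternative
leads to Lemma~\ref{lem:projection}.

Throughout the section, $M$ is a simple real-representable matroid
with $|E(M)|=Dr(M)$, where $D=D(M)$ exceeds a sufficiently large
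absolute constant. We put
\[
  \lambda=\lambda(M),\qquad\gamma=\gamma(M),\qquad
  c=2^{-26},\qquad K=2^{70}.
\]

\begin{lem}\label{lem:local}
There is a secant graph in $M$ with at most $256D$ vertices and at
least $2^{-16}D^2$ edges.
\end{lem}

\begin{proof}
Put $n=|E(M)|$. The set $E(M)$ is $D$-spread, so it has a
$2D$-balanced map. For every element $e$ we have
$\eps(M/e)\leq D(r(M)-1)=n-D$. Summing \eqref{eq:loss} over $e$ gives
\[
  \sum_{L\in\cL(M)}|L|(|L|-2)\geq n(D-1)\geq nD/2.
\]
By Lemma~\ref{lem:lines}, the average of $\omega$ over the ordered
pairs of distinct members of a long line is at least $1/4$. So at
least one eighth of these pairs have $\omega\geq1/8$. Let $N(e)$ be
the set of elements $y\neq e$ that lie on a long line with $e$ and
have $\omega(e,y)\geq1/8$. Then $\sum_e|N(e)|\geq nD/16$.

For $T=\sum_{y\in N(e)}\hat y\hat y^{\mathsf T}$ we have
\[
  \sum_{x,y\in N(e)}\omega(x,y)=\tr T^2
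  \geq\langle\hat e,T\hat e\rangle^2\geq|N(e)|^2/64.
\]
Hence at least $|N(e)|^2/128$ ordered pairs $(x,y)\in N(e)^2$ have
$\omega(x,y)\geq1/128$. By convexity, there are at least $2^{-15}nD^2$
such triples $(e,x,y)$ in total. Fix $x$ occurring in at least
$2^{-15}D^2$ of them, and put $S=\{y:\omega(x,y)\geq1/128\}$. Then
$|S|\leq256D$ by \eqref{eq:few}, and at least $2^{-16}D^2$ unordered
pairs in $S$ lie on long lines. Take these pairs as edges, with a
third point of each line as centre.
\end{proof}

We now divide a set $S$ of $n$ nonzero vectors according to how
concentrated its members are. Put $W_0=\spn S$, and for $i\geq0$ let
$W_{i+1}$ be a $K^{i+1}$-core of $S\cap W_i$. The \emph{levels}
$S_i=(S\cap W_i)\setminus W_{i+1}$ partition $S$. We have
$\dim W_i\leq n/K^i$, and $S_0\cup\dots\cup S_i$ is $2K^{i+1}$-spread
modulo $W_{i+1}$. This has two consequences.
\begin{enumerate}
\item[(L1)] For $g=2K^{i+2}$, the set $S_i\cup S_{i+1}$ is $g$-spread
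and has rank at most $2K^2n/g$.
\item[(L2)] Every set $B\subseteq S_0\cup\dots\cup S_i$ has a subset
that is linearly independent modulo $W_{i+2}$ and has size at least
\[
  \frac{|B|}{2K^{i+1}}\geq\frac{K|B|}{2n}\dim W_{i+2}.
\]
\end{enumerate}

Let $Z$ be an affine set of elements of a matroid $N$. A member
$z\in Z$ is \emph{deficient} in $N$ if the differences $z'-z$, for
$z'\in Z\setminus\{z\}$, span more than $|Z|/24$ one-dimensional
subspaces that are not points of $N$.

\begin{lem}\label{lem:saturated}
Either $D\lesssim\lambda+\gamma$, or some minor $N$ of $M$ has an
affine set $Z$ of elements such that $cD\leq|Z|\leq256D$ and no member
of $Z$ is deficient in $N$.
\end{lem}

\begin{proof}
Take the secant graph from Lemma~\ref{lem:local}, and divide its
vertex set $S$ into levels. Suppose first that at least half of the
edges join levels whose indices differ by at most one. Let $e_i$ be
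the number of edges within $S_i\cup S_{i+1}$. Then
$\sum_ie_i\geq2^{-17}D^2$ and $\sum_i\sqrt{e_i}\leq2|S|\leq512D$, so
$\sqrt{e_i}\geq cD$ for some $i$. By (L1), Lemma~\ref{lem:spread}
applies to $S_i\cup S_{i+1}$ with an absolute constant $\delta$, and
gives $D\lesssim\lambda+\gamma$.

Otherwise, at least $2^{-17}D^2$ edges join levels whose indices
differ by at least two. Direct each of them towards the level of
larger index, and view them as a bipartite graph between a set of
tails and a set of heads, each a copy of $S$. Take a subgraph of
minimum degree at least $cD$. Choose a head of this subgraph whose
level $j$ is least, and let $B$ be its set of neighbours in the
subgraph. Then $|B|\geq cD$, the set $B$ lies in
$S_0\cup\dots\cup S_{j-2}$, and each member of $B$ has at least $cD$
neighbours in $F=W_j$. By (L2), there is a set $I\subseteq B$,
independent modulo $F$, such that
\begin{equation}\label{eq:supply}
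  |I|\geq\frac{Kc}{512}\dim F>\frac{24}{c}\dim F.
\end{equation}

For $b\in I$ and each neighbour $a\in F$ of $b$, represent the centre
of $ab$ by an element $b+y$, where $y$ is a nonzero multiple of $a$.
These elements form an affine set $Z_b\subseteq b+F$ with
$cD\leq|Z_b|\leq256D$.

Initially, call every $b\in I$ unused. As long as there is an unused
$b$ for which $Z_b$ has a deficient member $z$ in the current minor,
contract $z$ and call $b$ used. Since $I$ is independent modulo $F$,
the quotient map remains injective on the span of $F$ and the unused
members. Contracting $z$ sends each $z'\in Z_b$ to $z'-z\in F$, so it
creates more than $cD/24$ new points in $F$. No minor of $M$ has more
than $D\dim F$ points in $F$. The process therefore stops after at
most $(24/c)\dim F$ steps. By \eqref{eq:supply}, some $b$ is still
unused, and we take $Z=Z_b$.
\end{proof}

\begin{lem}\label{lem:finish}
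If a minor $N$ and an affine set $Z$ are as in
Lemma~\ref{lem:saturated}, then $D\lesssim\lambda+\gamma$.
\end{lem}

\begin{proof}
Put $m=|Z|$, and divide $Z$ into levels $Z_0,Z_1,\dots$. Let $i$ be
least such that $B=Z_0\cup\dots\cup Z_i$ has at least $m/3$ members.
Put $T=Z_i\cup Z_{i+1}$.

Suppose first that $|T|\geq m/3$, and put $g=2K^{i+2}$. If $m/g$ is
bounded, then $r(T)$ is bounded by (L1), and Lemma~\ref{lem:low-rank}
gives $D\lesssim\lambda$. Otherwise take a $2g$-balanced map for $T$.
By Lemma~\ref{lem:twins}(i), we may assume that at most $m^2/1000$
pairs in $T$ are bad. The good pairs containing a given member have
pairwise nonparallel differences, so at most $m/24$ of them fail to be
joined in $N$. The number of joined pairs in $T$ is therefore at least
\[
  \binom{|T|}2-\frac{|T|m}{48}-\frac{m^2}{1000}\gtrsim D^2.
\]
These pairs form a secant graph in $N$, with centres spanned by their
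differences. By (L1), Lemma~\ref{lem:spread} applies with an absolute
constant $\delta$.

Now suppose that $|T|<m/3$. Let $A$ be the union of the levels $Z_j$
with $j\geq i+2$, and put $\rho=r(A)$. The choice of $i$ gives
$|A|\geq m/3$. By (L2), there is a set $I\subseteq B$ of size $4\rho$
that is independent modulo $\spn A$. For $b\in I$, the differences
$b-a$ with $a\in A$ are pairwise nonparallel, because $b\notin\spn A$.
As $b$ is not deficient, it is joined to all but at most
$m/24\leq|A|/8$ members of $A$. Hence the set $A'$ of members of $A$
that are joined to at least $3\rho$ members of $I$ satisfies
\begin{equation}\label{eq:A-size}
  |A'|\geq|A|/2\geq cD/6.
\end{equation}

The union of $I$ and a basis of $A'$ is a linearly independent affine
set. It has at most $5\rho$ members and at least $3\rho\,r(A')$ joined
pairs. By \eqref{eq:graphic},
\begin{equation}\label{eq:A-rank}
  r(A')\leq5\gamma/3.
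\end{equation}

Apply Lemma~\ref{lem:projection} to $A'$. The resulting subspace $U$
has a basis of differences $a_1-a_1',\dots,a_k-a_k'$ of $A'$, where
$k\leq\rho$. Any two members of $A'$ are both joined to at least
$2\rho$ members of $I$. We may thus choose distinct
$b_1,\dots,b_k\in I$ with $b_s$ joined to both $a_s$ and $a_s'$.
Contract the $2k$ points of $N$ spanned by the vectors $b_s-a_s$ and
$b_s-a_s'$. Since $I$ is independent modulo $\spn A$, their span meets
$\spn A$ exactly in $U$. Consequently, $A'/U$ is a minor of $N$. By
\eqref{eq:A-size}, Lemma~\ref{lem:projection}, and \eqref{eq:A-rank},
\[
  D\lesssim|A'|\lesssim\lambda(A'/U)+r(A')\lesssim\lambda+\gamma.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Passing to a simple minor of density $D(M)$ preserves $D(M)$ and does
not increase $\lambda(M)$ or $\gamma(M)$. Since $\lambda(M)\geq1$, we
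may also assume that $D(M)$ is large. The result now follows from
Lemmas~\ref{lem:saturated} and~\ref{lem:finish}.
\end{proof}

\section{Proof of the excluded-line bounds}\label{sec:main-proof}

Let $M$ be a simple real-representable matroid of rank $r\geq1$ with
no $U_{2,\ell+2}$-minor. Then $\lambda(M)\leq\ell+1$, so
Proposition~\ref{prop:density} gives
\begin{equation}\label{eq:final}
  |E(M)|\leq D(M)\,r\lesssim\bigl(\ell+\gamma(M)\bigr)r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A simple graphic matroid of rank $k\leq r$ has at most $\binom{k+1}2$
elements. Thus $\gamma(M)\leq(r+1)/2$, and \eqref{eq:final} gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
A simple graphic minor of $M$ of rank $k\geq1$ is the cycle matroid of
a connected simple graph on $k+1$ vertices with no $K_t$-minor.
Kostochka \cite{Kos84} and Thomason \cite{Tho84} proved that a simple
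graph on $n$ vertices with no $K_t$-minor has $O(t\sqrt{\log t}\,n)$
edges. Hence $\gamma(M)\lesssim t\sqrt{\log t}$, and we apply
\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:imbalance}]
Dadush et al.\ \cite{DEPRS25} proved that the matroid of a real matrix
with circuit imbalance at most $\kappa$ has no $U_{2,\ell+2}$-minor
for some $\ell=O(\kappa)$. Here this matroid is simple, so
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
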